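# Which unknown time-varying systems can extremum seeking stabilize?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stabilization by extremum seeking has relied on the assumption that the gradient of the measured cost is already a stabilizing feedback, or on special plant structure. We remove these assumptions. One explicit sampled-data controller globally exponentially stabilizes all linear time-varying plants that satisfy the classical rank conditions with given bounds, however fast the unknown coefficients vary. For compact families with quasi-analytic coefficients, stabilization from cost measurements is possible if and only if each plant is open-loop stabilizable, even with an unknown, long, time-varying input delay. We prove a delay-free nonlinear counterpart. Quasi-analyticity is the exact boundary: in every other Denjoy–Carleman class, some uniformly controllable family defeats all causal controllers.

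## 1. The problem and previous results

Consider

$$\dot x=A(t)x+B(t)u(t-\tau(t))+d(t),\qquad y=x^\top Q(t)x+\delta(t),\tag{1}$$

with $x\in\mathbb R^n$ and $u\in\mathbb R^m$. The coefficients, the delay, the disturbance $d$ and the noise $\delta$ are unknown. The matrix $B$ may change direction or vanish. Only the cost $y$ is measured. Which families of such plants can a single controller stabilize?

**Extremum seeking.** Scheinker and Krstić [2] obtained semiglobal practical stabilization when the averaged gradient feedback is stabilizing. Mazenc, Malisoff and Fridman [1] made this quantitative for (1), assuming that $Q$ is constant and $A-BB^\top Q$ is uniformly exponentially stable. They prove convergence from a given ball to a neighborhood of the origin under small noise. They compensate a long delay when $A$, $B$ and $\tau$ are known up to small errors.

Global practical stability [3] and global exponential stability [4] are also known, again assuming that the averaged system is stable. The authors of [4] name the stabilization of completely unknown systems as their ultimate goal. Other results use mechanical [5] or strict-feedback [6] structure. Unknown large time-varying delays have recently been treated for static maps [7].

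**Adaptive control.** Universal stabilizers for time-invariant plants go back to [8, 9, 10]. Results for rapid time variation generally require variation of a known form or stable zero dynamics, as in [11]. The strongest exception I know is due to Simard, Nielsen and Miller [12]. They allow unstable zero dynamics when the relative degree is one and the uncertainty is a single scalar.

**Known plants.** A bounded pair $(A,B)$ with transition matrix $\Phi$ is *uniformly controllable* if, for some $K$ and all $t$,

$$\int_t^{t+K}\Phi(t,\sigma)B(\sigma)B(\sigma)^\top\Phi(t,\sigma)^\top d\sigma\ge K^{-1}I.\tag{2}$$

Kalman [13] stabilized such plants using the future of the coefficients. Designs that avoid this preview are proposed in [14, 15].

## 2. Results

To my knowledge, Theorems 1–4 and Corollary 5 are new.

Inputs vanish for $t<0$. The signals $d$ and $\delta$ are measurable and locally bounded. A *sampled-data controller* takes finitely many samples of $y$ in each bounded interval and determines $u(t)$ from the samples taken up to time $t$.

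### 2.1 The rank conditions suffice

We first take $\tau=0$ and allow a more general, possibly vector-valued, output:

$$\dot x=A(t)x+B(t)u+d,\qquad y=c(t,x)+\delta.$$

Here $c(t,\cdot)$ is a homogeneous polynomial map of degree $\ell\ge1$. Quadratic costs have $\ell=2$, and linear outputs have $\ell=1$. Put

$$B_0=B,\quad B_{j+1}=AB_j-\dot B_j,\qquad c_0=c,\quad c_{j+1}=\partial_tc_j+(\partial_xc_j)Ax.$$

For integers $r,s\ge1$ and a number $K\ge1$, let $\mathcal P(r,s,K)$ be the following class of plants. The matrix $A$ is measurable, the $B_j$ ($j<r$) and the coefficients of the $c_j$ ($j<s$) are locally Lipschitz in $t$, and:

- **(P1)** For almost every $t$, we have $|A|\le K$, $|B_j|\le K$ for $j\le r$, and $|c_j(t,x)|\le K|x|^\ell$ for $j\le s$.
- **(P2)** Every interval of length $K$ contains a time at which $\sum_{j<r}B_jB_j^\top\ge K^{-2}I$.
- **(P3)** For all $t$ and $x$, we have $\sum_{j<s}|c_j(t,x)|^2\ge K^{-2}|x|^{2\ell}$.

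Conditions (P2) and (P3) are uniform versions of the Silverman–Meadows controllability and observability rank conditions [16]. A uniformly positive definite quadratic cost satisfies (P3) with $s=1$. The bound $K$ is arbitrary, so the coefficients need not vary slowly.

**Theorem 1.** *Given $m,\ell,r,s,K$ and any rate $\lambda>0$, the two parameters of the sampled-data controller in Section 3 can be chosen so that, for some $\Gamma$,*

$$|x(t)|+|u(t)|\le \Gamma e^{-\lambda t}|x(0)|+\Gamma\sup_{[0,t]}\big(|d|+|\delta|^{1/\ell}\big)\tag{3}$$

*for every plant in $\mathcal P(r,s,K)$, all $x(0)$, $d$, $\delta$, and all $t\ge0$.*

For example, the main plant in [1, 2] has

$$A=\begin{pmatrix}2.1&4.9\\-7.5&3.6\end{pmatrix},\qquad B=\begin{pmatrix}\cos\omega t\\ \sin\omega t\end{pmatrix}.$$

It is treated in [1] for large $\omega$, numerically with $\omega=8500$. Since

$$\det[B_0,B_1]=-\omega-7.5\cos^2\omega t+1.5\cos\omega t\sin\omega t-4.9\sin^2\omega t\le-\omega-4,$$

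Theorem 1 applies for every $\omega\ge0$. It allows any unknown bounded, Lipschitz, uniformly positive definite $Q(t)$.

For an example with unstable zero dynamics, take

$$\dot x_1=x_2,\qquad \dot x_2=a_1(t)x_1+a_2(t)x_2+b(t)u,\qquad y=x_2-x_1.$$

The theorem applies if $a_1,a_2,b,\dot b$ are bounded and Lipschitz, $a_1+a_2$ stays away from $1$, and $|b|$ reaches a fixed positive level in every window of a fixed length. All three functions are unknown, and $b$ may change sign.

### 2.2 Stabilizability suffices, with unknown delays

Let $M=(M_k)$ be a nondecreasing log-convex sequence with $M_0=1$ and $\sup_{k\ge1}(M_{k+1}/M_k)^{1/k}<\infty$. The Denjoy–Carleman class $C^M$ consists of the smooth functions that locally satisfy bounds $|\partial^\alpha g|\le C^{|\alpha|+1}|\alpha|!\,M_{|\alpha|}$. We use two standard facts.

1. The class $C^M$ contains the analytic functions. It is closed under sums, products, derivatives, composition and inversion of diffeomorphisms. Flows of $C^M$ vector fields are $C^M$ jointly in time and initial point [22, 23].
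2. If $\sum_k M_k/((k+1)M_{k+1})=\infty$, then $C^M$ is *quasi-analytic*: a $C^M$ function on a connected open set vanishes identically if its Taylor series vanishes at one point. Otherwise $C^M(\mathbb R)$ contains nonzero functions supported in any given interval [24].

The main quasi-analytic example is $M_k=1$, the real-analytic class.

A *compact $C^M$ family* is a set $\mathcal F$ of quadruples $(A,B,Q,\tau)$ of $C^M$ functions on $\mathbb R$, with $Q=Q^\top>0$, $\tau\ge0$ and $\dot\tau<1$, that is invariant under time shifts and compact for locally uniform convergence. It need not be finitely parametrized.

**Theorem 2.** *Let $C^M$ be quasi-analytic and let $\mathcal F$ be a compact $C^M$ family. The following are equivalent.*

*(i) For each plant in $\mathcal F$ and each initial state, some locally integrable $v$ makes the solution of $\dot x=Ax+Bv$ tend to zero.*

*(ii) There are $\Gamma,\lambda>0$ and one sampled-data controller for (1) that achieves (3), with $\ell=2$, for every plant in $\mathcal F$ and all $x(0)$, $d$, $\delta$.*

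### 2.3 Nonlinear plants

Consider $\dot x=f(t,x,u)$ with scalar output $y=c(t,x)$, where $f$ and $c$ are globally defined $C^M$ functions. Inputs take values in a closed set $U\ni0$. Compactness now refers to locally uniform convergence of $f$, $\partial_xf$ and $c$, together with convergence of initial states when these are included.

**Theorem 3.** *Let $C^M$ be quasi-analytic.*

*(a) Let $U$ be compact and $L>0$. Let $\mathcal Z$ be a compact set of triples $z=(f,c,x(0))$ with $|f|\le K(1+|x|)$ on $[0,L]\times\mathbb R^n\times U$. Put $J_z(u)=\int_0^Lq(t,y,u)\,dt$, where $q$ is continuous. For every $\varepsilon>0$ there are $\nu>0$ and one $U$-valued sampled-data controller such that, with measurement errors at most $\nu$,*

$$J_z(u)<\inf_vJ_z(v)+\varepsilon\qquad\text{for every }z\in\mathcal Z.$$

*The infimum is over all measurable $U$-valued inputs.*

*(b) Let $\mathcal F$ be a compact shift-invariant set of pairs $(f,c)$ with $f(t,0,0)=0$ and $\alpha_1(|x|)\le c(t,x)\le\alpha_2(|x|)$, where $\alpha_1,\alpha_2\in\mathcal K_\infty$. Suppose there is $\beta\in\mathcal{KL}$ such that each plant and initial state admit a locally bounded $U$-valued input with $|x(t)|\le\beta(|x(0)|,t)$. Then one $U$-valued sampled-data controller, using exact samples of $y$, achieves a common $\mathcal{KL}$ bound for all plants in $\mathcal F$.*

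Part (a) says that extremum seeking can approach the global optimum available with full knowledge of the plant, its state and its future. No convexity or stability is assumed. Part (b) is a model-free, cost-only counterpart of "asymptotic controllability implies feedback stabilization" [17]. Its controllability hypothesis is clearly necessary.

### 2.4 Sharpness

Call a controller *causal* if $u|_{[0,t]}$ is determined by $x(0)$ and the coefficients on $(-\infty,t]$. This includes controllers that measure the state and all coefficients exactly.

**Theorem 4.** *Suppose $C^M$ is not quasi-analytic, and let $d=\delta=0$ and $Q=I$.*

*(a) There is a compact $C^M$ family of planar, single-input, delay-free plants, satisfying (2) with a common constant, with the following property. For every causal controller and $x(0)\ne0$, some plant in the family has $|x(k)|\ge7^k|x(0)|$ for all integers $k\ge0$. Randomized causal controllers also fail.*

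*(b) Let $a,\tau,\varepsilon>0$ satisfy $\varepsilon e^{a\tau/2}>2+\varepsilon$. There is a compact $C^M$ family of scalar plants $\dot x=ax+b(t)u(t-\tau)$, with $1\le b\le1+\varepsilon$, such that for every causal controller and $x(0)\ne0$, some plant has an unbounded solution.*

Thus **the equivalence in Theorem 2 holds for all compact $C^M$ families if and only if $C^M$ is quasi-analytic.**

Part (a) shows that (P2) cannot be weakened to (2), and that no preview-free design works under Kalman's condition alone. Part (b) shows that Theorem 1 cannot extend to long delays.

### 2.5 No prior bounds

**Corollary 5.** *Let $d=\delta=0$, and let the controller monitor $y$ continuously. In each of the following cases, one controller makes $x$ and $u$ tend to zero exponentially for every plant, of any state dimension, and every initial state.*

*(a) The plants in $\bigcup_{r,s,K}\mathcal P(r,s,K)$, with only $m$ and $\ell$ known.*

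*(b) The uniformly controllable plants (1) with $Q$ uniformly positive definite, $\tau\ge0$ and $\sup\dot\tau<1$, for which $A,B,Q,\tau$ extend to bounded holomorphic functions on some strip around $\mathbb R$. Only $m$ is known.*

## 3. The explicit controller and the proof of Theorem 1

Pulses that imitate derivatives of a Dirac mass move the state along the columns of the $B_j$. This is the classical mechanism behind the rank condition. Such a move can be made, evaluated and undone without knowing the plant, and before the drift has much effect. We can therefore run compass search [21] on the state itself. The use of optimization algorithms for sampled-data extremum seeking is due to [20], and rapid alternation of probing and control appears in [11].

### 3.1 The controller

The parameters are $\gamma>0$ and $h\in(0,1]$. Time is divided into slots $[t',t'+h)$ of two kinds.

**Pulse.** For $0\le j<r$, let $\psi_j$ be the unique polynomial of degree less than $r$ with

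$$\int_0^1\frac{(-\sigma)^i}{i!}\,\psi_j(\sigma)\,d\sigma=\mathbf 1_{i=j}\qquad(0\le i<r).$$

A *move* is a pair $g=(j,e)$, where $0\le j<r$ and $e$ is a signed coordinate vector of $\mathbb R^m$, or the null move $(0,0)$. Write $-g=(j,-e)$. The pulse $g$ with amplitude $\rho$ is

$$u(t'+\sigma)=\rho\,h^{-j-1}\psi_j(\sigma/h)\,e.$$

**Reading.** Set $u=0$ and form the difference quotients

$$D_j=(s/h)^j\sum_{i=0}^j(-1)^{j-i}\binom ji\,y(t'+ih/s)\qquad(0\le j<s).$$

The value of the reading is $\big(\sum_{j<s}|D_j|^2\big)^{1/(2\ell)}$. For $\ell=2$ and $s=1$, this is just $|y(t')|^{1/2}$.

The controller repeats the following cycle of $N=6rm+5$ slots.

1. Take a reading, and set $\rho$ equal to $\gamma$ times its value.
2. For each move $g$, apply the pulse $g$, take a reading, and apply the pulse $-g$.
3. Apply the pulse of the first move whose reading in step 2 was smallest.

### 3.2 Two lemmas

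In this section $C$ denotes constants depending only on $m,\ell,r,s,K$. Constants $C_h$ may also depend on $h$. Define

$$b_g(t)=B_j(t)e,\qquad V(t,x)=\Big(\sum_{j<s}|c_j(t,x)|^2\Big)^{1/(2\ell)}.$$

By polarization and (P1), the $x$-derivatives of $c_j$, for $j<s$, are bounded on the unit sphere. So is $\partial_tc_j=c_{j+1}-(\partial_xc_j)Ax$. The function $V$ is positively homogeneous of degree one. Together with (P3), this gives $\kappa\ge1$, depending only on the class, such that for $x\ne0$

$$\frac{|x|}{\kappa}\le V\le\kappa|x|,\quad |\nabla_xV|\le\kappa,\quad|\nabla_x^2V|\le\frac{\kappa}{|x|},\quad|V(t,x)-V(t',x)|\le\kappa|x||t-t'|.\tag{4}$$

Call $t$ *good* if $\sum_{j<r}B_j(t)B_j(t)^\top\ge(2K)^{-2}I$. We have $|\dot B_j|\le K^2+K$ for $j<r$. Hence (P2) gives $\Delta\in(0,1]$, depending only on the class, such that every interval of length $K+1$ contains an interval of good times of length $\Delta$.

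Set

$$a=\frac1{2K\kappa\sqrt{rm}},\qquad\gamma=\frac a{2K^2\kappa^2},\qquad\eta=\frac{a\gamma}2.$$

**Lemma 6.** *If $t$ is good, then for every $x$ some move $g$ satisfies*

$$V\big(t,x+\gamma V(t,x)b_g(t)\big)\le(1-\eta)V(t,x).$$

*Proof.* We may assume $x\ne0$. Let $p=\nabla_xV(t,x)$. Euler's identity $p\cdot x=V$ gives $|p|\ge1/\kappa$. Hence $\sum_{j<r}|B_j^\top p|^2\ge(2K\kappa)^{-2}$, and some move has $p\cdot b_g\le-a$.

The step $\gamma Vb_g$ has length at most $\gamma K\kappa|x|\le|x|/2$. Along it the Hessian is therefore at most $2\kappa/|x|$. Taylor's formula bounds the new value by

$$V-a\gamma V+\frac{\kappa}{|x|}\gamma^2K^2V^2\le(1-a\gamma+\gamma^2K^2\kappa^2)V=(1-\eta)V.\qquad\blacksquare$$

**Lemma 7.** *Let a slot start at time $t'$ in state $x'$, and let $|d|+|\delta|^{1/\ell}\le w$ on it.*

*(a) For a pulse, $|x(t'+h)-x'-\rho b_g(t')|\le Ch(|x'|+\rho)+Cw$.*

*(b) For a reading, $|x(t'+h)-x'|\le Ch|x'|+Cw$, and its value $\hat V$ satisfies*

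$$|\hat V-V(t',x')|\le Ch^{1/\ell}|x'|+C_hw.$$

*Proof.* (a) Since $\frac d{dt}[\Phi(t',t)B_j(t)]=-\Phi(t',t)B_{j+1}(t)$,

$$\Phi(t',t'+\sigma)B(t'+\sigma)=\sum_{i<r}\frac{(-\sigma)^i}{i!}B_i(t')+O(\sigma^r).$$

Integrating against the pulse gives $\rho B_j(t')e+O(\rho h^{r-j})$, and $r-j\ge1$. Now use variation of constants and $\Phi(t'+h,t')=I+O(h)$.

(b) The first estimate is immediate. Suppose first that $d=\delta=0$. For $j<s$, the function $y^{(j)}(t)=c_j(t,x(t))$ is Lipschitz on the slot with constant $C|x'|^\ell$. Also $D_j$ is an average of values of $y^{(j)}$ in the slot. Thus $|D_j-c_j(t',x')|\le Ch|x'|^\ell$.

Restoring $d$ and $\delta$ changes each sample by at most $C(|x'|^{\ell-1}w+w^\ell)$. By Young's inequality, it changes $D_j$ by at most $h|x'|^\ell+C_hw^\ell$.

The numbers $\hat V^\ell$ and $V^\ell$ are the Euclidean norms of $(D_j)_j$ and $(c_j)_j$. Hence $|\hat V^\ell-V^\ell|\le Ch|x'|^\ell+C_hw^\ell$. Finally, $|\hat V-V|\le|\hat V^\ell-V^\ell|^{1/\ell}$. ∎

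### 3.3 Proof of Theorem 1

Cycle $k$ starts at $t_k=kNh$. Put $x_k=x(t_k)$ and $V_k=V(t_k,x_k)$. Let $w_k$ be the supremum of $|d|+|\delta|^{1/\ell}$ over the cycle. Write $\approx$ for equality up to an error of at most $Ch^{1/\ell}V_k+C_hw_k$.

By Lemma 7(b), $\rho\approx\gamma V_k$. Apply Lemma 7 to the slots in turn, using (4) and $b_g(t')=b_g(t_k)+O(h)$. The number of slots does not depend on $h$, so:

- the state is $\approx x_k$ after step 1 and after each triple of slots in step 2;
- the reading for the move $g$ is $\approx V(t_k,x_k+\gamma V_kb_g(t_k))$;
- if $g^*$ is selected, then $x_{k+1}\approx x_k+\gamma V_kb_{g^*}(t_k)$.

It follows that

$$V_{k+1}\approx\min_gV\big(t_k,x_k+\gamma V_kb_g(t_k)\big).$$

Use Lemma 6 when $t_k$ is good, and the null move otherwise. This gives

$$V_{k+1}\le q_kV_k+C_hw_k,\qquad q_k=1+Ch^{1/\ell}-\eta\mathbf 1_{t_k\text{ good}}.\tag{5}$$

If $Nh\le\Delta/2$, every half-open interval of length $K+1$ contains at least $\Delta/(2Nh)$ good times $t_k$. Hence, for $i<j$,

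$$\prod_{k=i}^{j-1}q_k\le C_h\exp\left[-\frac{t_j-t_i}{Nh}\Big(\frac{\eta\Delta}{2(K+1)}-Ch^{1/\ell}\Big)\right].$$

Fix $h$ so small that the right side is at most $C_he^{-\lambda(t_j-t_i)}$. During cycle $k$ we have $|x|+|u|\le C_h(V_k+w_k)$. Iterating (5) gives (3), with the supremum taken up to the end of the current cycle. Setting $d$ and $\delta$ to zero after time $t$ does not change the closed loop on $[0,t]$, so the supremum may be taken over $[0,t]$. ∎

## 4. A universal dither

Throughout Sections 4 and 5, $C^M$ is quasi-analytic.

Inputs that distinguish all distinguishable analytic systems were constructed by Sussmann [18] and by Sontag and Wang [19]. We give an explicit one that also handles quasi-analytic coefficients and unknown time-varying delays.

Let $U\ni0$ be compact, with a countable dense subset $U_0\ni0$. Choose a sequence $(v_i)_{i\ge1}$ in $U_0$ in which every finite word over $U_0$ occurs infinitely often as a consecutive block. Define

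$$\sigma_i=2^{-i!},\qquad u^*(t)=v_i\ \text{ on }[\sigma_{i+1},\sigma_i),\qquad u^*=0\ \text{ outside }(0,\tfrac12).$$

**Lemma 8.** *Let $G$ be a nonzero $C^M$ germ at $0\in\mathbb R^k$. There is $p$ such that, for all large $i$,*

$$|G(\sigma_{i+k},\dots,\sigma_{i+1})|\ge\sigma_{i+k}^{\,p}.$$

*Consequently, a $C^M$ germ whose values at these points are $O(\sigma_{i+k+1})$ along an infinite set of indices $i$ is zero.*

*Proof.* We use induction on $k$. For $k=0$, $G$ is a nonzero constant and the claim is clear.

For $k\ge1$, quasi-analyticity gives a least $\alpha$ for which $G_1=\partial_1^\alpha G(0,\cdot)/\alpha!$ is a nonzero germ. Then

$$G(s_1,s')=s_1^\alpha\big(G_1(s')+O(s_1)\big).$$

At the points in question, induction gives $|G_1(s')|\ge\sigma_{i+k-1}^{\,p'}$ for a fixed $p'$, whereas $s_1=\sigma_{i+k-1}^{\,i+k}$. So $|G|\ge s_1^{\alpha+1}$ for large $i$.

The last assertion follows from $\sigma_{i+k+1}=\sigma_{i+k}^{\,i+k+1}$. ∎

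An *initialized plant* $z$ is a system

$$\dot x=f(t,x,u(t-\tau(t))),\qquad x(0)=x_0,\qquad y=c(t,x)\in\mathbb R,$$

with $f,c,\tau\in C^M$, $0\le\tau\le\bar\tau$ and $\dot\tau<1$. We work in one of two settings: the *delay-free* setting $\bar\tau=0$, or the *linear* setting $f=A(t)x+B(t)u$.

**Proposition 9.** *Let $\epsilon>0$. Suppose that under the input $u^*$, the solutions of $z$ and $\tilde z$ exist on $[0,\bar\tau+\epsilon]$ and have the same output there. Then, for every measurable $U$-valued input, the outputs of $z$ and $\tilde z$ agree as long as both solutions exist.*

*Proof.* Tildes denote the objects associated with $\tilde z$. By $L^1$ approximation and continuous dependence, it suffices to consider step inputs with values in $U_0$.

*Step 1: responses to step inputs.* Let $\theta$ be the inverse of $t\mapsto t-\tau(t)$. It is an increasing $C^M$ diffeomorphism of $\mathbb R$ with $s\le\theta(s)\le s+\bar\tau$. Let $\varphi^a_{t,t'}$ be the flow of $\dot x=f(t,x,a)$ from time $t'$ to time $t$. For a word $\mathbf a=(a_0,\dots,a_k)$ over $U_0$, put

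$$F_{\mathbf a}(s_1,\dots,s_k;t)=c\Big(t,\ \varphi^{a_k}_{t,\theta(s_k)}\circ\cdots\circ\varphi^{a_0}_{\theta(s_1),\theta(0)}\circ\varphi^0_{\theta(0),0}(x_0)\Big).$$

This function is $C^M$ on its natural open domain. For $0<s_1<\dots<s_k$ and $t\ge\theta(s_k)$, it is the output for the step input with values $a_0,\dots,a_k$ and switching times $s_1,\dots,s_k$. The one-letter word $(0)$ gives the zero-input output $F_{(0)}(t)$ at all times.

*Step 2: the response to the dither.* Under $u^*$, the plant receives the constant input $v_i$ on the interior of $I_i=[\theta(\sigma_{i+1}),\theta(\sigma_i)]$. On $I_i$ its output coincides with the $C^M$ function

$$Y_i(t)=c\Big(t,\ \varphi^{v_i}_{t,\theta(\sigma_{i+1})}\big(x(\theta(\sigma_{i+1}))\big)\Big).$$

For large $i$, both $I_i$ and $\tilde I_i$ lie in $[0,\bar\tau+\epsilon]$.

In the linear setting all these functions are defined everywhere, and we put $E=\mathbb R$. In the delay-free setting, compactness of $U$ gives an open interval $E\ni0$ on which, for both plants, $Y_i$ is defined for large $i$ and $F_{\mathbf a}(s;\cdot)$ is defined for small $s$.

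If $(v_{i+k},\dots,v_i)=\mathbf a$, then for fixed $t\in E$,

$$Y_i(t)=F_{\mathbf a}(\sigma_{i+k},\dots,\sigma_{i+1};t)+O(\sigma_{i+k+1}).$$

Indeed, the two states at time $\theta(\sigma_{i+k+1})$ differ by $O(\sigma_{i+k+1})$, and the same uniformly locally Lipschitz maps are then applied to both. Every word occurs for infinitely many $i$. Lemma 8 and quasi-analyticity therefore give two conclusions.

- **(A)** If $Y_i=\tilde Y_i$ on $E$ for all large $i$, then $F_{\mathbf a}=\tilde F_{\mathbf a}$ near the origin for every word $\mathbf a$.
- **(B)** In the linear setting, if $Y_i$ equals a fixed function $Y$ for all large $i$, then $F_{\mathbf a}(s;t)=Y(t)$ everywhere, for every word. The output is then $Y$ for every $U$-valued input.

*Step 3: equal delays.* Suppose $\theta=\tilde\theta$. For large $i$, the functions $Y_i$ and $\tilde Y_i$ agree on $I_i$, hence on $E$. So (A) applies.

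In the linear setting it follows that $F_{\mathbf a}=\tilde F_{\mathbf a}$ everywhere, which proves the claim.

In the delay-free setting, suppose both solutions for a step input exist on $[0,t]$. Discard any switches after $t$. The path

$$\mu\mapsto\big(\min(s_1,\mu),\dots,\min(s_k,\mu);\mu\big),\qquad0\le\mu\le t,$$

joins the origin to $(s;t)$ inside both domains. Quasi-analyticity gives $F_{\mathbf a}(s;t)=\tilde F_{\mathbf a}(s;t)$.

*Step 4: unequal delays.* We are now in the linear setting. The function $\tilde\theta-\theta$ has a nonzero Taylor series at $0$. Exchanging the plants if necessary, we may assume $\theta(s)<\tilde\theta(s)$ for small $s>0$.

If $\theta(0)<\tilde\theta(0)$, then $I_i\subset[0,\tilde\theta(0)]$ for large $i$. On this interval $\tilde z$ has received no input, so $Y_i=\tilde F_{(0)}$.

If $\theta(0)=\tilde\theta(0)$, recall that both functions have positive derivative and that $\sigma_{i+1}/\sigma_i\to0$. Hence, for large $i$,

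$$\theta(\sigma_{i+1})<\tilde\theta(\sigma_{i+1})<\theta(\sigma_i)<\tilde\theta(\sigma_i).$$

Thus $\tilde I_i$ overlaps both $I_i$ and $I_{i-1}$ in intervals, which gives $Y_i=\tilde Y_i=Y_{i-1}$.

In either case $Y_i$ equals a fixed function $Y$ for large $i$. By (B), $z$ has output $Y$ for every input, including $u^*$. The hypothesis then gives $\tilde Y_i=Y$ on $\tilde I_i$, hence everywhere. By (B) again, $\tilde z$ also has output $Y$ for every input. ∎

The next lemma replaces exact observation by finitely many noisy samples.

**Lemma 10.** *Let $\mathcal Z$ be compact and let $R:\mathcal Z\to C[0,T]$ be continuous. For each $z$, let $O_z$ be an open set containing $R^{-1}(R(z))$. Then there are finitely many points $z_j$, a finite set $S\subset[0,T]$, a number $\nu>0$, and a rule with the following property. Given the values of $R(z)$ on $S$ with errors at most $\nu$, the rule returns an index $j$ with $z\in O_{z_j}$.*

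*Proof.* The compact set $R(\mathcal Z\setminus O_z)$ omits $R(z)$. So there is $\eta_z>0$ such that $\|R(\tilde z)-R(z)\|_\infty<3\eta_z$ implies $\tilde z\in O_z$.

Cover $R(\mathcal Z)$ by finitely many balls with centers $R(z_j)$ and radii $\eta_j=\eta_{z_j}$, and put $\nu=\frac12\min_j\eta_j$. The compact set $R(\mathcal Z)$ is equicontinuous. We can therefore choose $S$ so that

$$\|g-\tilde g\|_\infty\le\max_S|g-\tilde g|+\nu\qquad\text{for }g,\tilde g\in R(\mathcal Z).$$

The rule returns the first $j$ for which the data are within $\eta_j+\nu$ of $R(z_j)$ on $S$, and returns $1$ if there is none. For admissible data such an index exists. Any such index satisfies $\|R(z)-R(z_j)\|_\infty\le\eta_j+3\nu<3\eta_j$. ∎

## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2

For (ii)⇒(i), set $d=\delta=0$ and take $v(t)=u(t-\tau(t))$.

Assume (i). Compactness and shift invariance give common bounds on $A$, $B$, $Q$ and $Q^{-1}$, and a common bound $\bar\tau$ on $\tau$. Let $\mathcal Z$ be the compact set of plants in $\mathcal F$, initialized with $x_0^\top Q(0)x_0\le2$. Write $y_{z,u}$ for the output when $d=\delta=0$.

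Suppose $u$ is bounded and has countably many discontinuities. Then $z\mapsto y_{z,u}$ is continuous into $C[0,L]$ for every $L$. Indeed, if $\tau_j\to\tau$, then $u(t-\tau_j(t))\to u(t-\tau(t))$ for all but countably many $t$, and dominated convergence applies.

Build $u^*$ from the closed unit ball. Put $T=\bar\tau+1$ and $R(z)=y_{z,u^*}|_{[0,T]}$.

*Step 1: a finite library of inputs.* Fix $z\in\mathcal Z$ and apply $u^*$ on $[0,T]$. This determines the state up to time $t_1=\theta(T)$. By (i) for the shifted plant, some input $v$ on an interval $[t_1,t_2]$ makes $|x(t_2)|$ as small as we wish. By density we may take $v$ continuous. Define

$$u_z=u^*\ \text{ on }[0,T],\qquad u_z=v\circ\theta\ \text{ on }(T,\theta^{-1}(t_2)),\qquad u_z=0\ \text{ afterwards},$$

and put $L_z=t_2+\bar\tau$. The input $u_z$ vanishes from time $L_z-\bar\tau$ on. On $[t_2,L_z]$ the state grows by at most a fixed factor, so we can arrange that $y_{z,u_z}(L_z)<1/4$.

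The set $O_z=\{\tilde z:y_{\tilde z,u_z}(L_z)<1/4\}$ is open. If $R(\tilde z)=R(z)$, Proposition 9 gives $y_{\tilde z,\alpha u_z}=y_{z,\alpha u_z}$ for all small real $\alpha$. Both sides are polynomials in $\alpha$, so equality holds at $\alpha=1$. Thus $\tilde z\in O_z$.

Lemma 10 now supplies points $z_j$, a sampling set $S$, a tolerance $\nu$ and a selection rule.

*Step 2: the controller.* The controller works in epochs. At the start $T_k$ of an epoch it sets $\rho=|y(T_k)|^{1/2}$ and applies $\rho u^*(t-T_k)$ for time $T$. It passes the samples of $y/\rho^2$ on $T_k+S$ to the rule and obtains $j$. If $\rho=0$ it takes $j=1$. It then continues with $\rho u_{z_j}(t-T_k)$ until $T_{k+1}=T_k+L_{z_j}$.

Each epoch is preceded by zero input for time $\bar\tau$, so no earlier input is still in transit. Epoch lengths lie in a fixed finite subset of $[1,\infty)$.

*Step 3: the estimate.* Let $W_k=(x^\top Qx)^{1/2}(T_k)$, and let $w_k$ be the supremum of $|d|+|\delta|^{1/2}$ over the epoch. Constants $C$ below depend only on $\mathcal F$ and the library. Since $\rho\le W_k+w_k$, whichever index is selected we have

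$$|x(t)|+|u(t)|\le C(W_k+w_k)\quad\text{during the epoch}.\tag{6}$$

Suppose $W_k>0$ and $w_k\le\mu W_k$, where $\mu\le1/2$. Then $|\rho^2-W_k^2|\le W_k^2/4$. The shifted plant with initial state $x(T_k)/\rho$ is therefore a point $z\in\mathcal Z$. The functions $y/\rho^2$ and $x^\top Qx/\rho^2$ differ from the undisturbed output of $z$ by at most $C\mu$.

Fix $\mu$ with $C\mu\le\min(\nu,1/8)$. Then the selected index satisfies $z\in O_{z_j}$, and

$$W_{k+1}^2\le\tfrac38\rho^2\le\tfrac12W_k^2.$$

In the remaining case, $W_k\le w_k/\mu$, and (6) gives $W_{k+1}\le Cw_k$. So in all cases

$$W_{k+1}\le2^{-1/2}W_k+Cw_k.$$

Together with (6), the bounded epoch lengths and causality, this proves (3). ∎

### Proof of Theorem 3(a)

All trajectories on $[0,L]$ remain in one ball. On that ball, compactness of $\mathcal Z$ gives a common Lipschitz constant for $f$ in $x$ and a common modulus of continuity for $c$. Gronwall's inequality then gives two facts.

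First, $z\mapsto J_z(u)$ is continuous, uniformly in $u$. Hence $J^*(z)=\inf_uJ_z(u)$ is continuous.

Second, there is $\epsilon\in(0,L)$ such that changing a $U$-valued input on $[0,\epsilon]$ changes $J_z$ by less than $\varepsilon/2$, for all $z$.

Each $z$ therefore has an input $u_z$ that equals $u^*$ on $[0,\epsilon]$ and satisfies $J_z(u_z)<J^*(z)+\varepsilon$. Let $R(z)$ be the response to $u^*$ on $[0,\epsilon]$, and put

$$O_z=\{\tilde z:J_{\tilde z}(u_z)<J^*(\tilde z)+\varepsilon\}.$$

This set is open. If $R(\tilde z)=R(z)$, Proposition 9 gives $J_{\tilde z}=J_z$, so $\tilde z\in O_z$.

The controller applies $u^*$ on $[0,\epsilon]$, selects $j$ by Lemma 10, and continues with $u_{z_j}$. ∎

### Proof of Theorem 3(b)

For $j\in\mathbb Z$, let $\mathcal Z_j$ be the compact set of plants in $\mathcal F$ initialized with $c(0,x_0)\le2^j$. Put

$$\Gamma_j=2^j+\alpha_2\big(\beta(\alpha_1^{-1}(2^j),0)\big).$$

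Choose $L_j\ge1$ with $\alpha_2(\beta(\alpha_1^{-1}(2^j),L_j))<2^{j-1}$. Say that an input *succeeds* for $z\in\mathcal Z_j$ if the solution exists on $[0,L_j]$, satisfies $y<\Gamma_j$ there, and has $y(L_j)<2^{j-1}$.

By hypothesis, every $z$ has a bounded successful input. Success persists under small simultaneous changes of $z$ and of the input in $L^1$, provided the input values stay in a fixed compact set. Hence finitely many inputs serve all of $\mathcal Z_j$. Build $u^*$ from a compact set $U_j\subset U$ containing their values and $0$.

By the same persistence and compactness, there is $\epsilon\in(0,1)$ such that every $z\in\mathcal Z_j$ has a successful $U_j$-valued input $u_z$ equal to $u^*$ on $[0,\epsilon]$. Let $R(z)$ be the response on $[0,\epsilon]$. Let $O_z$ be the open set of initialized plants for which $u_z$ succeeds.

If $R(\tilde z)=R(z)$, the two outputs under $u_z$ agree as long as both solutions exist. Since $c\ge\alpha_1(|x|)$, the solution of $\tilde z$ cannot escape on $[0,L_j]$. Thus $\tilde z\in O_z$. Lemma 10 gives one sampled-data procedure, *stage $j$*, that succeeds on all of $\mathcal Z_j$.

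The controller reads $y$. If $y=0$, then $x=0$, and it applies zero input forever. Otherwise it runs stage $j$ for the least $j$ with $y\le2^j$, and repeats.

The stage indices strictly decrease, and each stage lasts at least one time unit. If $y(0)\le2^j$, then $y<\Gamma_j$ at all times. For each $i<j$, we also have $y<\Gamma_i$ after time $L_j+\dots+L_{i+1}$. Since $\Gamma_i\to0$ as $i\to-\infty$, we have global stability and global attractivity, both uniform over $\mathcal F$. These are equivalent to a common $\mathcal{KL}$ bound. ∎

## 6. Proof of Theorem 4

**(a)** Take a nonzero $\phi\in C^M(\mathbb R)$ supported in $[0,1]$. Consider all time shifts of the plants

$$A=3I,\qquad B(t)=\sum_{k\in\mathbb Z}\phi(t-k)\begin{pmatrix}\cos\vartheta_k\\ \sin\vartheta_k\end{pmatrix},\qquad\Big|\vartheta_k-\frac{k\pi}2\Big|\le\frac\pi8.$$

This family is a continuous image of $[0,4]\times[-\pi/8,\pi/8]^{\mathbb Z}$, so it is compact. Every window of length $3$ contains two complete consecutive bumps. Their directions differ by an angle in $[\pi/4,3\pi/4]$, so (2) holds with a common constant.

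On $[k,k+1]$, the input cannot affect the component of $x$ perpendicular to the direction $\vartheta_k$. Therefore

$$|x(k+1)|\ge e^3\,|\sin(\vartheta_k-\arg x(k))|\,|x(k)|.\tag{7}$$

Under a causal controller, $x(k)$ does not depend on $\vartheta_k,\vartheta_{k+1},\dots$. One of the two choices $\vartheta_k=k\pi/2\pm\pi/8$ makes the sine factor at least $\sin(\pi/8)$. Choose the angles recursively in this way, and note that $e^3\sin(\pi/8)>7$.

For a randomized controller, draw the angles uniformly, independently of each other and of the controller's randomness. Conditionally on the past, the logarithm of the sine factor in (7) has uniformly bounded second moment. Its conditional mean is at least

$$\frac4\pi\int_0^\pi\log\sin\vartheta\,d\vartheta=-4\log2.$$

The martingale strong law gives $\liminf_k k^{-1}\log|x(k)|\ge3-4\log2>0$ almost surely. By Fubini's theorem, some fixed plant diverges almost surely.

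**(b)** Put $T=\tau/2$. Integrating the square of a bump function and normalizing gives a nondecreasing $\chi\in C^M$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[T,\infty)$. The functions

$$\phi_k(t)=\chi(t-(k-1)T)-\chi(t-kT)$$

form a nonnegative partition of unity, and $\phi_k$ is supported in $[(k-1)T,(k+1)T]$. Take all time shifts of $b=\sum_k\xi_k\phi_k$ with $\xi_k\in\{1,1+\varepsilon\}$. As before, this family is compact.

For an unshifted plant, put $\zeta=e^{-at}x$ and $v=e^{-at}u(t-\tau)$, so that $\dot\zeta=bv$. Define

$$m_k=\int\phi_kv,\qquad Z_k=x(0)+\sum_{j\le k}\xi_jm_j.$$

We have $m_k=0$ for $k\le1$, so $Z_1=x(0)$.

The number $m_k$ depends only on $u$ up to time $(k-1)T$. By causality, it does not depend on $\xi_k,\xi_{k+1},\dots$. The identity

$$\varepsilon Z=(1+\varepsilon)(Z+m)-\big(Z+(1+\varepsilon)m\big)$$

shows that we can choose $\xi_k$ recursively so that $|Z_k|\ge\frac{\varepsilon}{2+\varepsilon}|Z_{k-1}|$.

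For $k\ge1$, let $g_k=b^{-1}\sum_{j\le k}\xi_j\phi_j$. This function equals $1$ up to time $kT$ and decreases monotonically to $0$ on $[kT,(k+1)T]$. Integration by parts gives

$$Z_k=\zeta(0)+\int_0^\infty g_k\dot\zeta=\int_{kT}^{(k+1)T}(-\dot g_k)\,\zeta.$$

Thus $Z_k$ is an average of $\zeta$ over that interval, and

$$\max_{[kT,(k+1)T]}|x|\ge e^{akT}\Big(\frac\varepsilon{2+\varepsilon}\Big)^{k-1}|x(0)|\longrightarrow\infty.\qquad\blacksquare$$

## 7. Proof of Corollary 5

We use switching in the manner of [9, 10].

**(a)** Enumerate the classes $\mathcal P(r,s,K)$ with integer $K$. For the $i$th class, take the controller of Theorem 1 with $\lambda=1$. Choose $h$ small enough that, on this class, every noise-free reading is at least $V/2$.

Suppose this controller starts at time $T_i$ on a plant of its class, and its first reading is $\hat V$. Then, for a constant $\Gamma_i$,

$$|y(t)|^{1/\ell}+|u(t)|\le\Gamma_ie^{-(t-T_i)}\hat V\qquad(t\ge T_i).\tag{8}$$

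Start with $i=1$. Run controller $i$ until the end of the first cycle in which (8) fails, and then pass to $i+1$. The index never passes that of a class containing the true plant. So switching stops, and (8) holds forever for the final index. In particular, $y$ and $u$ decay exponentially.

Each cycle of the final controller begins with an interval of fixed length on which $u=0$. Apply Lemma 7(b), for the true plant's class, to a sufficiently short initial part of this interval. With (4), this bounds the state at the start of the cycle by a constant times the maximum of $|y|^{1/\ell}$ on that interval. Hence $x$ decays exponentially at the starts of cycles. By variation of constants, it does so at all times.

**(b)** Fix integers $n$ and $K$. Consider the plants of dimension $n$ whose coefficients are holomorphic and bounded by $K$ on $|\operatorname{Im}t|<1/K$, and which satisfy $Q\ge I/K$, $\tau\ge0$, $\dot\tau\le1-1/K$ and (2) on $\mathbb R$.

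By Montel's theorem these form a compact analytic family. Condition (i) of Theorem 2 follows from (2). These countably many families exhaust the plants in (b).

Use the same switching rule with the controllers of Theorem 2. Before starting controller $i$, apply zero input for the maximal delay of family $i$. Replace the test (8) by

$$|y(t)|^{1/2}+|u(t)|\le\Gamma_ie^{-\lambda_i(t-T_i)}|y(T_i)|^{1/2}.$$

Switching stops as before. Since $Q$ is uniformly positive definite, exponential decay of $y$ gives exponential decay of $x$. ∎

## 8. Scope

These theorems determine what is possible, and I do not claim that the controllers are practical. The pulses in Theorem 1 can produce large overshoot and noise amplification. Theorems 2 and 3 use compactness and give no estimates for the number of samples or the noise tolerance.

The stabilization results take the optimal value of the cost to be zero, as [1] does; Theorem 3(a) does not need this. Finally, the hypotheses here do not formally contain those of [1], which also admits some non-quasi-analytic plants that violate (P2), provided their gradient feedback is stabilizing.

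## References

1. F. Mazenc, M. Malisoff, E. Fridman, Extremum seeking for linear time-varying systems with unknown control directions, arXiv:2408.13344.
2. A. Scheinker, M. Krstić, Minimum-seeking for CLFs: universal semiglobally stabilizing feedback under unknown control directions, *IEEE Trans. Automat. Control* 58 (2013).
3. M. Abdelgalil, J. I. Poveda, Initialization-free Lie-bracket extremum seeking, *Systems Control Lett.* (2024).
4. M. Weber, B. Gharesifard, C. Ebenbauer, Inferring global exponential stability properties using Lie-bracket approximations, arXiv:2409.03871.
5. R. Suttner, Extremum seeking control for a class of mechanical systems, arXiv:2112.09184.
6. Extremum seeking nonovershooting control of strict-feedback systems under unknown control direction, arXiv:2601.09998.
7. Extremum seeking of static maps in the presence of unknown large time-varying delays, arXiv:2604.04754.
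8. R. D. Nussbaum, Some remarks on a conjecture in parameter adaptive control, *Systems Control Lett.* 3 (1983).
9. B. Mårtensson, The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization, *Systems Control Lett.* 6 (1985).
10. M. Fu, B. R. Barmish, Adaptive stabilization of linear systems via switching control, *IEEE Trans. Automat. Control* 31 (1986).
11. D. E. Miller, A new approach to model reference adaptive control, *IEEE Trans. Automat. Control* 48 (2003).
12. J. D. Simard, C. Nielsen, D. E. Miller, Periodic adaptive stabilization of rapidly time-varying linear systems, *Math. Control Signals Systems* 31 (2019).
13. R. E. Kalman, Contributions to the theory of optimal control, *Bol. Soc. Mat. Mexicana* 5 (1960).
14. M.-S. Chen, C.-Y. Kao, Control of linear time-varying systems using forward Riccati equation, *J. Dyn. Syst. Meas. Control* 119 (1997).
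15. A. Weiss, I. Kolmanovsky, D. S. Bernstein, Forward-integration Riccati-based output-feedback control of linear time-varying systems, *Proc. American Control Conf.* (2012).
16. L. M. Silverman, H. E. Meadows, Controllability and observability in time-variable linear systems, *SIAM J. Control* 5 (1967).
17. F. H. Clarke, Yu. S. Ledyaev, E. D. Sontag, A. I. Subbotin, Asymptotic controllability implies feedback stabilization, *IEEE Trans. Automat. Control* 42 (1997).
18. H. J. Sussmann, Single-input observability of continuous-time systems, *Math. Systems Theory* 12 (1979).
19. E. D. Sontag, Y. Wang, Uniformly universal inputs, in *Analysis and Design of Nonlinear Control Systems*, Springer, 2008.
20. A. R. Teel, D. Popović, Solving smooth and nonsmooth multivariable extremum seeking problems by the methods of nonlinear programming, *Proc. American Control Conf.* (2001).
21. T. G. Kolda, R. M. Lewis, V. Torczon, Optimization by direct search: new perspectives on some classical and modern methods, *SIAM Review* 45 (2003).
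22. H. Komatsu, The implicit function theorem for ultradifferentiable mappings, *Proc. Japan Acad. Ser. A* 55 (1979); Ultradifferentiability of solutions of ordinary differential equations, ibid. 56 (1980).
23. A. Rainer, G. Schindl, Equivalence of stability properties for ultradifferentiable function classes, *RACSAM* 110 (2016).
24. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, Section 1.3.
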